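# $\eta(1295)\to3\pi$ decays: unitarity bounds and the $\pi^0(1300)-\eta(1295)$ mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the isospin-breaking decay $\eta(1295)\to3\pi$ has been known only as an order-of-magnitude estimate, about 0.1 MeV. That estimate combines terms with undetermined phases and assumes the size of the $\pi^0(1300)-\eta(1295)$ mixing. We replace it with two-sided bounds valid for arbitrary three-pion rescattering. By unitarity, the width equals the direct width plus the mixing width minus a perfect square. For Breit–Wigner line shapes, the branching fraction also has a nonzero lower bound that no direct amplitude can evade. We obtain the real part of the mixing, including its sign, from a first-order $SU(3)$ sum rule valid for any number of singlet states. With the usual nonet assignment it is $0.0069\pm0.0024$ GeV$^2$, twice the value assumed before. At this central value, with nominal $\pi(1300)$ parameters and model limits on the direct decays, $0.09\%\lesssim\mathcal B(\eta(1295)\to3\pi)\lesssim0.32\%$. We also bound the three-pion yield when the $\pi(1300)$ is produced directly, and predict the sign and size of the interference in $D^+\to3\pi e^+\nu_e$.

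## I. INTRODUCTION

The three-pion decays of isoscalar pseudoscalar mesons probe isospin violation in different ways. The decay $\eta\to3\pi$ measures the light quark mass difference [1]. The decay $\eta(1405)\to3\pi$ [2] is driven by the $K^+-K^0$ mass difference, through a triangle singularity [3] and the $a_0^0(980)-f_0(980)$ mixing [4]. The $\eta(1295)$ is special because a broad isovector state with the same $J^{PC}$, the $\pi(1300)$, lies directly under it [5].

The decays $\eta(1295)\to3\pi$ were studied by Achasov and Shestakov [6]. An isobar model without pion rescattering gave direct widths of 0.027 MeV for $\pi^0\pi^+\pi^-$ and 0.031 MeV for $3\pi^0$. For the $\pi^0(1300)-\eta(1295)$ transition amplitude $\Pi$, they borrowed $\mathrm{Re}\,\Pi=0.0034$ GeV$^2$ from the $\rho^0-\omega$ system, which gives 0.023 MeV, and found $|\mathrm{Im}\,\Pi|<0.0076$ GeV$^2$. They concluded that the width may be of order 0.1 MeV. With the relative phases left free, these ingredients allow any width from 0 to 0.37 MeV.

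Since then, unitary coupled-channel models have been built for the $\eta(1405/1475)$ [7], and the $\pi(1300)$ pole has been extracted from lattice QCD [8]. A BESIII partial-wave analysis of $J/\psi\to\gamma3\pi^0$ has identified the $f_1(1285)$ near 1.3 GeV [9]. We know of no later calculation of $\eta(1295)\to3\pi$.

We start from two ideas developed for $\rho^0-\omega$ mixing. The first is Renard's cancellation of the direct $\omega\to\pi\pi$ amplitude against the absorptive part of the mixing [10]. Corrections to it from the mass difference and from other open channels are discussed in Refs. [11,12]. The second is the $SU(3)$ relation between isospin mixing and multiplet mass splittings [13,14], given for $\pi^0-\eta$ mixing in Ref. [15].

Neither can be taken over as it stands. A three-body amplitude is a function on the Dalitz plot, so the cancellation is only partial. Moreover, the excited pseudoscalar multiplet may contain an extra singlet.

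In Sec. II we find the multichannel form of the cancellation and derive optimal bounds on the width. In Sec. III we bound the branching fraction integrated over the line shape. Section IV gives the sum rule for the mixing and the numerical results. Experimental signals are considered in Sec. V, and Sec. VI contains our conclusions.

## II. THE $\eta(1295)\to3\pi$ WIDTH AND UNITARITY

We write $\hat\eta=\eta(1295)$ and $\hat\pi=\pi^0(1300)$, and denote by $M$ the invariant mass of the $0^{-+}$ system. There are four decay vertices:

- $f$ for $\hat\pi\to3\pi$ and $g$ for $\hat\eta\to$ isoscalar channels (mainly $\eta\pi\pi$), which conserve isospin;
- $d$ for $\hat\eta\to3\pi$ and $e$ for $\hat\pi\to$ isoscalar channels, which violate it.

Each vertex is the sum of all graphs with no intermediate single $\hat\eta$ or $\hat\pi$ line. It therefore includes all two- and three-body rescattering. The direct amplitude $d$ also includes the $\pi^0-\eta$ and $a_0^0-f_0$ mixing. We work to first order in $d$, $e$ and $\Pi$.

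As in Ref. [6], we take $3\pi$ to saturate the $\pi(1300)$ width. Otherwise our formulas refer to the sum over all channels with $G=-1$.

In the normalization of Ref. [6], the scalar product of three-pion amplitudes is

$$
\langle F,F'\rangle=\frac1{\pi M^2}\int\Big(F_c^*F'_c+\frac16F_n^*F'_n\Big)\,ds\,du .\tag{1}
$$

Here $c$ and $n$ label $\pi^0\pi^+\pi^-$ and $3\pi^0$, and $s,u$ are Dalitz variables. The product for isoscalar channels is defined likewise, so that a squared norm is $M$ times a width. We put

$$
a=\langle f,f\rangle=M\Gamma_{\hat\pi},\qquad b=\langle g,g\rangle=M\Gamma_{\hat\eta},\qquad \langle d,d\rangle=M\Gamma_{\rm dir},
$$
$$
\gamma=\langle f,d\rangle,\qquad \chi=\langle e,g\rangle .\tag{2}
$$

The inverse propagator matrix has off-diagonal element $-\Pi$ and diagonal elements $D_{\hat\pi}=y-ia$ and $D_{\hat\eta}$, where $y=\mathrm{Re}\,D_{\hat\pi}$. If the two states are produced with amplitudes $A_{\hat\pi}$ and $A_{\hat\eta}$, the three-pion amplitude is [6]

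$$
\mathcal A=\frac{A_{\hat\pi}f}{D_{\hat\pi}}+\frac{A_{\hat\eta}F}{D_{\hat\eta}},\qquad F=d+\frac{\Pi f}{D_{\hat\pi}} .\tag{3}
$$

The width of interest is $\Gamma_{3\pi}=\langle F,F\rangle/M$ at $M=m_{\hat\eta}$.

The two terms of $F$ are not independent. Let $V_{\hat\pi}=(f,e)$ and $V_{\hat\eta}=(d,g)$. Inserting a complete set of outgoing states in the self-energy matrix gives the unitarity relation $\Sigma_{ij}-\Sigma_{ji}^*=2i\langle V_i,V_j\rangle$, whatever the final-state interaction [16]. Time-reversal invariance makes $\Sigma$ symmetric. For $\Pi=\Sigma_{\hat\pi\hat\eta}$ we thus have

$$
\Pi=\Pi_R+i(\gamma+\chi),\qquad \mathrm{Im}\,\gamma=-\mathrm{Im}\,\chi,\tag{4}
$$

where $\Pi_R=\mathrm{Re}\,\Pi$.

Now split $d=d_\perp+\gamma f/a$, with $\langle f,d_\perp\rangle=0$. Since $\gamma D_{\hat\pi}/a=\gamma y/a-i\gamma$, the term $i\gamma$ of Eq. (4) cancels in $F$:

$$
F=d_\perp+\frac{f}{D_{\hat\pi}}\Big(\xi+\frac{\gamma y}{a}\Big),\qquad \xi\equiv\Pi_R+i\chi .\tag{5}
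$$

The three-pion cut, which Ref. [6] could only bound, no longer appears in the mixing parameter $\xi$. At $y=0$ it removes exactly the part of $d$ that is parallel to the $\pi(1300)$ decay amplitude. The remainder $d_\perp$ survives, and it contains the narrow $a_0^0-f_0$ structure.

A field redefinition can shift $d\to d+\omega f$ and $\Pi\to\Pi-\omega D_{\hat\pi}$ with real $\omega$. This leaves $F$ unchanged, and it leaves $\xi$ unchanged at $y=0$.

From Eq. (5),

$$
\langle F,F\rangle=\langle d,d\rangle-\frac{|\gamma|^2}{a}+\frac{|a\xi+y\gamma|^2}{a(y^2+a^2)} .
$$

Introduce the $\pi(1300)$ phase by $\cot\phi=y/a$, with $0<\phi<\pi$. The identity

$$
|a\xi+y\gamma|^2+|a\gamma-y\xi|^2=(y^2+a^2)(|\xi|^2+|\gamma|^2)
$$

then gives

$$
\boxed{\;\Gamma_{3\pi}=\Gamma_{\rm dir}+\Gamma_{\rm mix}-\frac{|\gamma\sin\phi-\xi\cos\phi|^2}{Ma},\qquad \Gamma_{\rm mix}\equiv\frac{|\xi|^2}{Ma}.\;}\tag{6}
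$$

This holds at every $M$, for arbitrary energy dependence of all quantities. It shows that the net interference of the two mechanisms is never constructive.

The Cauchy–Schwarz inequality gives $|\gamma|^2\le Ma\,\Gamma_{\rm dir}$. The subtracted term in Eq. (6) therefore lies between

$$
\big[\max\big(0,\sqrt{\Gamma_{\rm mix}}\,|\cos\phi|-\sqrt{\Gamma_{\rm dir}}\sin\phi\big)\big]^2
\quad\text{and}\quad
\big(\sqrt{\Gamma_{\rm mix}}\,|\cos\phi|+\sqrt{\Gamma_{\rm dir}}\sin\phi\big)^2 .
$$

Expanding the squares, we find $\Gamma_-\le\Gamma_{3\pi}\le\Gamma_+$, with

$$
\Gamma_-=\big(\sqrt{\Gamma_{\rm mix}}\sin\phi-\sqrt{\Gamma_{\rm dir}}\,|\cos\phi|\big)^2,\tag{7}
$$

$$
\Gamma_+=\begin{cases}\Gamma_{\rm dir}+\Gamma_{\rm mix}, & \sqrt{\Gamma_{\rm mix}}\,|\cos\phi|\le\sqrt{\Gamma_{\rm dir}}\sin\phi,\\[3pt]
\big(\sqrt{\Gamma_{\rm mix}}\sin\phi+\sqrt{\Gamma_{\rm dir}}\,|\cos\phi|\big)^2, & \text{otherwise.}\end{cases}\tag{8}
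$$

These bounds cannot be improved if only $\Gamma_{\rm dir}$, $\Gamma_{\rm mix}$ and $\phi$ are known. To see this, take $e=0$ and two isovector channels with real couplings

$$
f=(\sqrt a,\,0),\qquad d=\Big(\gamma/\sqrt a,\ \sqrt{M\Gamma_{\rm dir}-\gamma^2/a}\Big).
$$

This is a $K$-matrix model, so it is unitary and time-reversal invariant. As $\gamma$ runs over $\gamma^2\le Ma\,\Gamma_{\rm dir}$, the width takes every value in $[\Gamma_-,\Gamma_+]$.

For equal masses, $\phi=90^\circ$ and the result is simply

$$
\Gamma_{\rm mix}\le\Gamma_{3\pi}\le\Gamma_{\rm mix}+\Gamma_{\rm dir}.\tag{9}
$$

## III. THE BRANCHING FRACTION INTEGRATED OVER THE LINE SHAPE

If the masses differ, $F$ can vanish at one value of $M$. It cannot vanish across the whole resonance, and this leads to a stronger statement.

From now on we use Breit–Wigner line shapes. We set $y=m_{\hat\pi}^2-M^2$ and $D_{\hat\eta}=m_{\hat\eta}^2-M^2-ib$, treat $\Pi$ and the products (2) as constants, and extend the integrals over $M^2$ to the whole real axis. Let

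$$
\Delta=m_{\hat\pi}^2-m_{\hat\eta}^2,\qquad h=a+b,\qquad L=\Delta^2+h^2 .
$$

For an isoscalar source, the number of isospin-allowed decays is proportional to $\int dM^2\,b/(\pi|D_{\hat\eta}|^2)=1$. The three-pion fraction is therefore

$$
\mathcal B=\frac1\pi\int dM^2\,\frac{\langle F,F\rangle}{|D_{\hat\eta}|^2}.\tag{10}
$$

Contour integration gives

$$
\frac1\pi\int\frac{\{1,\ y,\ y^2\}\,dM^2}{|D_{\hat\pi}|^2|D_{\hat\eta}|^2}=\frac1{bL}\Big\{\frac ha,\ \Delta,\ \Delta^2+bh\Big\}.\tag{11}
$$

Inserting Eq. (5) and completing the square in $\xi$, we obtain a sum of nonnegative terms:

$$
\mathcal B=\frac{\langle d_\perp,d_\perp\rangle}{b}+\frac{|\gamma|^2}{ah}+\frac{|h\xi+\Delta\gamma|^2}{bhL}.\tag{12}
$$

The first two terms add up to $\langle d,d\rangle/b-|\gamma|^2/(bh)$. Also, $|h\xi+\Delta\gamma|^2\le L(|\xi|^2+|\gamma|^2)$. Hence

$$
\mathcal B\le\frac{\Gamma_{\rm dir}}{\Gamma_{\hat\eta}}+\frac{|\xi|^2}{bh}.\tag{13}
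$$

For the lower bound, put $X=\mathrm{Re}(h\xi+\Delta\gamma)$, so that $\mathrm{Re}\,\xi=(X-\Delta\,\mathrm{Re}\,\gamma)/h$. The Cauchy–Schwarz inequality gives

$$
(\mathrm{Re}\,\xi)^2\le\Big[\frac{X^2}{bhL}+\frac{(\mathrm{Re}\,\gamma)^2}{ah}\Big]\frac{bL+a\Delta^2}{h},
$$

and the last factor equals $\Delta^2+bh$. Now use $\mathrm{Re}\,\xi=\Pi_R-\mathrm{Im}\,\chi$ and $\mathrm{Im}\,\gamma=-\mathrm{Im}\,\chi$ in Eq. (12):

$$
\boxed{\;\mathcal B\ \ge\ \frac{(\Pi_R-\mathrm{Im}\,\chi)^2}{\Delta^2+bh}+\frac{(\mathrm{Im}\,\chi)^2}{ah}\ \ge\ \frac{\Pi_R^2}{\Delta^2+(a+b)^2}.\;}\tag{14}
$$

The second inequality is the minimum over $\mathrm{Im}\,\chi$.

The final expression contains only the two masses, the two widths and $\Pi_R$. It holds for direct amplitudes of any size, phase and Dalitz distribution. Thus no uncertainty in the $\pi^0-\eta$ mixing, the kaon loops or the pion rescattering can bring the decay rate to zero.

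## IV. $\pi^0(1300)-\eta(1295)$ MIXING

It remains to find $\Pi_R$. Consider the real mass-squared matrix $\mathcal M$ of the excited octet and any number of singlets $k$, which may include a glueball. Write the quark mass matrix as $m_0+m_3\lambda_3+m_8\lambda_8$. Then

$$
r\equiv\frac{m_3}{m_8}=\frac{\sqrt3}{2R},\qquad R=\frac{m_s-(m_u+m_d)/2}{m_d-m_u}.
$$

To first order in $m_3$ and $m_8$, $SU(3)$ and charge conjugation allow only

$$
\mathcal M_{ij}=\bar m^2\delta_{ij}+\kappa\,d_{ijl}m_l,\qquad \mathcal M_{ik}=\kappa_km_i,
$$

where $i,j,l$ are octet indices. The singlet block is arbitrary. With $p=\kappa m_8/\sqrt3$ and $\hat K$ the strange member,

$$
m_{\hat\pi}^2=\bar m^2+p,\quad m_{\hat K}^2=\bar m^2-\frac p2,\quad \mathcal M_{88}=\bar m^2-p,\quad \mathcal M_{38}=rp,\quad \mathcal M_{3k}=r\mathcal M_{8k}.\tag{15}
$$

Let $\hat\eta=c\,|8\rangle+\sum_ks_k|k\rangle$, with $c>0$, be an eigenvector of the isoscalar block. Its eigenvalue equation gives $\sum_ks_k\mathcal M_{8k}=c(m_{\hat\eta}^2-\mathcal M_{88})$. All the unknown $\kappa_k$ then drop out of

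$$
\mathcal M_{3\hat\eta}=c\,\mathcal M_{38}+\sum_ks_k\mathcal M_{3k}=rc\,(m_{\hat\eta}^2-\bar m^2+2p).
$$

Since $\Pi_R=-\mathcal M_{3\hat\eta}$, we find

$$
\Pi_R=\frac{\sqrt3\,c}{2R}\big(2m_{\hat K}^2-m_{\hat\pi}^2-m_{\hat\eta}^2\big).\tag{16}
$$

For the ground-state nonet this reduces to Eq. (7) of Leutwyler [15]. The derivation above needs neither the Okubo–Zweig–Iizuka (OZI) rule nor a fixed number of singlets.

The $\hat K$ mass is poorly known, but it can be eliminated. We have

$$
\mathcal M_{88}=\tfrac13(4m_{\hat K}^2-m_{\hat\pi}^2)=c^2m_{\hat\eta}^2+(1-c^2)m_*^2,
$$

where $m_*^2$ is the mean squared mass of the other isoscalars, weighted by their octet content. Therefore

$$
\boxed{\;\Pi_R=\frac{\sqrt3\,c}{4R}\Big[3(1-c^2)(m_*^2-m_{\hat\eta}^2)-\Delta\Big].\;}\tag{17}
$$

Like Ref. [6], we take the $\eta(1295)$ to be nonstrange, so $c^2=1/3$. This is a stationary point of $c(1-c^2)$. A departure of $\pm10^\circ$ from ideal mixing changes the leading term of Eq. (17) by less than 10%.

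We use $R=35.9\pm1.7$ [17] and $m_{\hat\eta}=1294$, $m_{\hat\pi}=1300$, $m_*=m_{\eta(1475)}=1476$ MeV [5]. The result is

$$
\Pi_R=+(0.0069\pm0.0024)\ {\rm GeV}^2 .\tag{18}
$$

The positive sign means that the $d\bar d$ state is heavier than the $u\bar u$ state.

The 35% error is an estimate of higher-order and electromagnetic effects, calibrated on the vector mesons. There Eq. (17) gives 0.0060 GeV$^2$. The empirical $\rho^0-\omega$ value is about 0.0041 GeV$^2$ once the one-photon term, of size 0.0007 GeV$^2$ and opposite sign, is removed [14]. That term is absent for pseudoscalars.

Other assignments give different values. Putting all the remaining octet strength in the $\eta(1405)$, at 1409 MeV, gives 0.0042 GeV$^2$. Using Eq. (16) with the $K(1460)$ mass of 1482 MeV [18] gives 0.0143 GeV$^2$. The latter choice implies $\mathcal M_{88}^{1/2}=1.54$ GeV, so it requires a heavier isoscalar or large second-order terms. All three values exceed the one assumed in Ref. [6].

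Two model inputs remain. The first is $\Gamma_{\rm dir}\le0.058$ MeV, the value found in Ref. [6]. The lower bound (14) does not depend on it.

The second is $\chi$. In Eq. (14) of Ref. [6], the $\eta\pi\pi$ cut of the $\sigma$ diagram contributes $0.0004$ GeV$^2$ to $\mathrm{Im}\,\Pi$. In that diagram $e$ equals the $\sigma$ part of $g$ times a constant of modulus $0.0142\times1.376$. The two factors are the $\pi^0-\eta$ mixing angle and the ratio of the $\hat\pi$ and $\hat\eta$ couplings. Hence

$$
\langle e,e\rangle=0.0142\times1.376\times0.0004\ {\rm GeV}^2=7.8\times10^{-6}\ {\rm GeV}^2 .
$$

With $\Gamma_{\hat\eta}=55$ MeV, this gives $|\chi|\le\sqrt{b\langle e,e\rangle}\approx0.00075$ GeV$^2$. To allow for other diagrams, we assume twice this limit:

$$
|\chi|\le\chi_0=0.0015\ {\rm GeV}^2 .\tag{19}
$$

Table I follows from Eqs. (7), (8), (13) and (14), with $a=m_{\hat\pi}\Gamma_{\hat\pi}$ and $M=m_{\hat\eta}$. We insert $\Pi_R-\chi_0$ in the lower bounds and $\Pi_R+\chi_0$ in the upper ones. The $(\mathrm{Im}\,\chi)^2$ term of Eq. (14) is dropped, and a negative bracket in Eq. (7) is replaced by zero.

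**Table I.** Bounds on the width and branching fraction at fixed $\Pi_R$. The row with $m_{\hat\pi}=1169$ MeV uses the central value of the lattice pole [8] as Breit–Wigner parameters.

| $m_{\hat\pi},\ \Gamma_{\hat\pi}$ (MeV) | Input for the mixing | $\Pi_R$ (GeV$^2$) | $\Gamma_{3\pi}$ (MeV) | $\mathcal B$ (%) |
|---|---|---|---|---|
| **1300, 300** | $\eta(1475)$ | **0.0069** | **0.05–0.20** | **0.09–0.32** |
| 1300, 200 | $\eta(1475)$ | 0.0069 | 0.08–0.27 | 0.12–0.41 |
| 1300, 600 | $\eta(1475)$ | 0.0069 | 0.03–0.13 | 0.05–0.22 |
| 1200, 300 | $\eta(1475)$ | 0.0087 | 0.02–0.28 | 0.06–0.44 |
| 1400, 300 | $\eta(1475)$ | 0.0050 | 0.00–0.14 | 0.01–0.23 |
| 1169, 124 | $\eta(1475)$ | 0.0092 | 0.00–0.30 | 0.05–0.84 |
| 1300, 300 | $\eta(1405)$ | 0.0042 | 0.01–0.12 | 0.02–0.21 |
| 1300, 300 | $K(1460)$ | 0.0143 | 0.31–0.55 | 0.50–0.87 |
| 1300, 300 | assumed in Ref. [6] | 0.0034 | 0.006–0.11 | 0.01–0.18 |

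The last row isolates the effect of unitarity. With the mixing and direct width of Ref. [6], the range 0–0.37 MeV shrinks to 0.006–0.11 MeV, or to 0.02–0.08 MeV for $\chi=0$. A width of 0.1 MeV is thus about the largest that those inputs allow.

The first row is our main numerical result. Here $\Gamma_{\rm mix}=0.095$ MeV for $\chi=0$. This is four times the earlier value and exceeds the whole direct width.

Adding the error of Eq. (18) linearly widens the first row to $0.03\%\lesssim\mathcal B\lesssim0.46\%$. If both model inputs are abandoned, Eq. (14) still gives $\mathcal B\ge0.022\%$ at the central $\Pi_R$.

## V. HOW CAN $\eta(1295)\to3\pi$ DECAYS BE SEEN?

Real reactions also produce the $\pi(1300)$ directly. This happens even in $J/\psi\to\gamma3\pi$, where a light quark can emit the photon. We therefore allow any constant $A_{\hat\pi}$.

Using $y=D_{\hat\eta}+\Delta+ib$, Eqs. (3) and (5) become

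$$
\mathcal A=\frac{A_{\hat\eta}d_\perp}{D_{\hat\eta}}+\frac f{D_{\hat\pi}}\Big(A'+\frac{A_{\hat\eta}\,\zeta}{D_{\hat\eta}}\Big),\qquad \zeta=\xi+\frac\gamma a(\Delta+ib),\tag{20}
$$

where $A'=A_{\hat\pi}+A_{\hat\eta}\gamma/a$. Equation (4) gives

$$
\mathrm{Re}\,\zeta=\Pi_R+\frac\Delta a\,\mathrm{Re}\,\gamma-\Big(1-\frac ba\Big)\mathrm{Im}\,\chi .\tag{21}
$$

For the first row of Table I, $|\gamma|/a\le0.014$, so $\mathrm{Re}\,\zeta$ lies between 0.0055 and 0.0084 GeV$^2$.

The function $a/(\pi|D_{\hat\pi}|^2)$ is a probability density in $M^2$. With this weight, $1/D_{\hat\eta}$ has mean $-1/(\Delta+ih)$ and mean squared modulus $h/(bL)$. Its variance is therefore $a/(bL)$.

The mean square of the bracket in Eq. (20) is at least its variance, whatever the value of $A'$. The number of pseudoscalar three-pion events then satisfies

$$
\frac{N(3\pi)}{N(\hat\eta)}\ \ge\ \frac{a\,|\zeta|^2}{bL}\ \gtrsim\ 0.08\%,\tag{22}
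$$

where $N(\hat\eta)=|A_{\hat\eta}|^2$ and the number refers to the first row. Destructive interference with $\pi(1300)$ production cannot hide the decay.

Equation (5) also shows where these events lie. The part of $F$ parallel to $f$ has the Dalitz distribution of the $\pi(1300)$. For the first row it contributes at least $\Gamma_-$, while $d_\perp$ contributes at most $\Gamma_{\rm dir}$. It therefore makes up about half of the width or more.

The BESIII analyses [2,9] selected pion pairs near the $f_0(980)$. A search for the $\eta(1295)$ should also include the broad $\sigma\pi$ and $\rho\pi$ waves.

Finally, consider the decay $D^+\to3\pi e^+\nu_e$, proposed in Ref. [6]. Its $d\bar d$ source gives $A_{\hat\eta}\approx-A_{\hat\pi}$. The term $d_\perp$ is orthogonal to $f$, so it drops out of the Dalitz-integrated rate at first order. Up to normalization, the $\pi(1300)$ spectrum is multiplied by

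$$
1+2\,\frac{(M^2-m_{\hat\eta}^2)\,\mathrm{Re}\,\zeta+b\,\mathrm{Im}\,\zeta}{(M^2-m_{\hat\eta}^2)^2+b^2}.\tag{23}
$$

The undistorted spectrum can be taken from the isospin partner $D^0\to(3\pi)^-e^+\nu_e$.

The part of Eq. (23) that is odd about the $\eta(1295)$ mass has extrema $\pm\mathrm{Re}\,\zeta/b$. It gives a deficit at 1266 MeV and an excess at 1321 MeV. Their size is 8–12% at the central $\Pi_R$, compared with the 5% of undetermined sign in Ref. [6]. This distortion would measure the mixing with little dependence on the $\pi(1300)$ width.

## VI. CONCLUSION

Unitarity ties the direct $\eta(1295)\to3\pi$ amplitude to the absorptive part of the $\pi^0(1300)-\eta(1295)$ mixing. This gives the identity (6) and the optimal bounds (7) and (8), for arbitrary rescattering and energy dependence. For Breit–Wigner line shapes, it also gives the lower bound (14), which is independent of the direct amplitude, and the bound (22), which is independent of $\pi(1300)$ production.

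The sum rule (17) supplies the sign and size of the mixing. With the usual nonet assignment and nominal $\pi(1300)$ parameters, the mixing is the larger contribution, and $0.09\%\lesssim\mathcal B(\eta(1295)\to3\pi)\lesssim0.32\%$ at the central value of $\Pi_R$.

The numerical values are less firm than the inequalities. They depend on first-order $SU(3)$, the multiplet assignment and the poorly known $\pi(1300)$ parameters. Except for the last bound in Eq. (14), they also use model limits on the direct decays. A measurement of the distortion (23), or a lattice calculation of $\Pi_R$, would remove the first two of these uncertainties.
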